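\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\allowdisplaybreaks
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\gb}{\bar\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cm}{C_{\max}}
\newcommand{\Co}{C_{\max}^{(0)}}

\begin{document}

\title{Optimal entanglement generation for atoms near a reflecting boundary: Sharp limits with and without environment-induced interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement the vacuum can generate between two static atoms near a reflecting plane, optimizing over all separable initial states and all times. If the environment-induced interactions are omitted, it is always optimal to excite only the more slowly decaying atom, and the supremum of the concurrence is $3\sqrt3/8$. If they are included, the best concurrence at a small separation $L$ is $1-[2\kappa/3+o(1)](\omega L)^3$, where $\omega$ is the transition frequency and $\kappa\approx0.399$ is an explicit constant. In free space the deficit is instead linear in $\omega L$. The atom-boundary interaction is needed to reach the optimum, and it lowers the deficit by about one third. These results follow from a sharp bound valid for arbitrary decay rates and energy shifts. At large separations we obtain an explicit criterion that decides between enhancement and suppression. Finally, we show that the interactions never reduce the slowest decay rate of entanglement.
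\end{abstract}

\maketitle

\section{Introduction}

Spontaneous emission limits the entanglement that two atoms can hold, and it can remove that entanglement in a finite time \cite{Yu}. Yet atoms that radiate into the same field can also become entangled through it \cite{Braun,Jak,Benatti}. The amount produced depends on how the atoms differ. Tana\'s and Ficek showed by example that a detuning can increase the transient concurrence \cite{Tanas}. Maniscalco \emph{et al.} found that unequal couplings to a single decay channel turn a product state with one excitation into a state with concurrence up to $3\sqrt3/8\approx0.65$ \cite{Man}. The amount also depends on the initial state. For equal decay rates and no energy shifts, Jin recently observed numerically that exciting exactly one atom is optimal \cite{Jin}.

A reflecting boundary makes the decay rates and level spacings depend on position, so it can make identical atoms unequal. Its effect on dissipative entanglement generation was studied in Refs.~\cite{Zhang,Cheng}. A stationary concurrence of $1/2$ close to a surface was obtained in Ref.~\cite{Iza}, and the late-time entanglement of harmonic atoms near a plate was analyzed in Ref.~\cite{Hsiang}.

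The Gorini-Kossakowski-Lindblad-Sudarshan (GKLS) equation \cite{GKS,Lind} for the atoms also contains two environment-induced interactions. One is an exchange coupling between the atoms, and the other is an atom-boundary shift. Chen, Yu and Hu \cite{CYH} included both, for atoms on a line perpendicular to the boundary. From short-time expansions and numerical solutions for two initial states, they found that the peak concurrence and the survival time can either increase or decrease. Zhou, Ma and Zhao extended this analysis to accelerated atoms \cite{Zhou}. These works leave open how large the enhancement can be, which states and positions are best, and whether the comparison survives a change of initial state.

In this paper we address these questions analytically, for all separable initial states. We solve the optimization exactly when the interactions are omitted. When they are included, we solve it with sharp constants at small separations and, in the perpendicular configuration, at large separations. The main step is a lower bound on the concurrence deficit that holds for arbitrary rates and shifts. It is similar in spirit to the decay-error bound for driven Rydberg atoms \cite{Petrosyan}, but here there is no driving and the decay is collective. We set $\hbar$ and the speed of light equal to one.

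\section{The Master Equation}

We use the model of Ref.~\cite{CYH}, with an arbitrary orientation of the pair. Two atoms with level spacing $\omega$ couple with strength $\mu$ to a massless scalar field in its vacuum state. The field vanishes on the plane $y=0$. The atoms are at heights $y_1,y_2>0$ and a distance $L$ apart, so each is a distance $L'=\sqrt{L^2+4y_1y_2}$ from the image of the other.

Let $\sigma_1,\sigma_2$ be the lowering operators of the atoms. In the weak-coupling limit, and in the frame rotating at the mean transition frequency,
\beq\label{master}
\dot\rho=-i[H,\rho]+\sum_{\alpha,\beta=1}^2\gamma_{\alpha\beta}\Big(\sigma_\beta\rho\sigma_\alpha^\dagger-\tfrac12\{\sigma_\alpha^\dagger\sigma_\beta,\rho\}\Big),
\qquad H=\sum_{\alpha,\beta=1}^2\Omega_{\alpha\beta}\sigma_\alpha^\dagger\sigma_\beta,
\eeq
with real matrices
\beq
\Omega=\begin{pmatrix}\Delta/2&J\\J&-\Delta/2\end{pmatrix},\qquad
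\gamma=\begin{pmatrix}\gamma_1&\gamma_{12}\\ \gamma_{12}&\gamma_2\end{pmatrix}\ge0 .
\eeq
In terms of the free-space emission rate $\Gamma_0=\mu^2\omega/2\pi$, the method of images gives
\begin{align}
\gamma_\alpha&=\Gamma_0\Big(1-\frac{\sin2\omega y_\alpha}{2\omega y_\alpha}\Big),\qquad
\gamma_{12}=\Gamma_0\Big(\frac{\sin\omega L}{\omega L}-\frac{\sin\omega L'}{\omega L'}\Big),\nonumber\\
J&=-\frac{\Gamma_0}{2}\Big(\frac{\cos\omega L}{\omega L}-\frac{\cos\omega L'}{\omega L'}\Big).\label{coef}
\end{align}
In the notation of Ref.~\cite{CYH}, $\gamma_\alpha=4B_\alpha$, $\gamma_{12}=4B_3$ and $J=-2D$. The coupling $J$ is the atom-atom interaction.

The atom-boundary interaction enters through the detuning $\Delta=\delta(y_1)-\delta(y_2)$, where $\delta(y)$ is the boundary-induced change of the level spacing. The boundary part of the Fourier-transformed field correlation function is $-\sin(2\omega'y)/(4\pi y)$ for $\omega'>0$. With $x=2\omega y$, the usual second-order shift is therefore
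\beq\label{shift}
\delta(y)=\frac{\mu^2}{2\pi}\,P\!\!\int_0^\infty\! d\omega'\,\frac{\sin2\omega'y}{4\pi y}\Big(\frac1{\omega'-\omega}-\frac1{\omega'+\omega}\Big)
=\frac{\Gamma_0}{\pi x}\big[\cos x\,{\rm Si}(x)-\sin x\,{\rm Ci}(x)\big].
\eeq
The $\cos x/x$ dependence used in Ref.~\cite{CYH} is the large-$x$ form of this expression. We keep the full expression because at small $x$ it grows only logarithmically,
\beq\label{log}
\delta(y)=\frac{\Gamma_0}{\pi}\big[-\ln x+1-\gamma_{\rm E}+o(1)\big],
\eeq
where $\gamma_{\rm E}$ is Euler's constant.

To solve Eq.~\eqref{master}, define
\beq
\gb=\frac{\gamma_1+\gamma_2}2,\qquad h=\Omega-\frac i2\gamma,\qquad g=h_{12}=J-\frac i2\gamma_{12},\qquad U(t)=e^{-iht}.
\eeq
The matrix $U$ is a symmetric contraction with $\det U=e^{-\gb t}$. Take a pure initial state
\beq
\psi=a|00\rangle+b|10\rangle+c|01\rangle+d|11\rangle,\qquad v=(b,c)^T,
\eeq
and identify two-component vectors with one-excitation states. Expanding in the number of emitted quanta gives three positive terms,
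\beq\label{jumps}
\rho(t)=|\psi_t\rangle\langle\psi_t|+\rho'(t)+|d|^2p_G(t)|00\rangle\langle00|,\qquad
\psi_t=a|00\rangle+U(t)v+de^{-\gb t}|11\rangle .
\eeq
The one-emission term $\rho'$ has no $|11\rangle$ component. Its one-excitation block is $|d|^2W(t)$, where
\beq\label{W}
W(t)=\int_0^te^{-2\gb t'}U(t-t')\,\tilde\gamma\,U(t-t')^\dagger dt',\qquad
\tilde\gamma=\begin{pmatrix}\gamma_2&\gamma_{12}\\ \gamma_{12}&\gamma_1\end{pmatrix}.
\eeq
The probability of two emissions from $|11\rangle$ is $p_G=1-e^{-2\gb t}-\tr W$.

\section{Limits on the entanglement of a two-atom system near a boundary}

We measure entanglement by the concurrence \cite{Wootters}, $C=\max\{0,s_1-s_2-s_3-s_4\}$. Here $s_1\ge\dots\ge s_4$ are the singular values of $\sqrt\rho\,(\sigma_y\otimes\sigma_y)\sqrt{\rho^*}$. The concurrence is continuous, convex and homogeneous of degree one, and it cannot exceed the largest eigenvalue of $\rho$. For a pure state it equals $2|Q|$ with $Q=bc-ad$. For a state with no $|11\rangle$ component it equals $2|\langle10|\rho|01\rangle|$. In particular, the initial state $|10\rangle$ gives
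\beq\label{C10}
C_{10}(t)=2|U_{11}(t)U_{12}(t)|.
\eeq

The quantity we study is
\beq
\Cm=\sup_{\rho(0)\ {\rm separable}}\ \sup_{t\ge0}\ C[\rho(t)].
\eeq
We write $\Co$ for its value when the interactions are omitted, that is, when $J=\Delta=0$. By convexity it is enough to consider pure product states, which are those with $ad=bc$.

Most product states are not X states, so we work with two general estimates. The first is convexity applied to Eq.~\eqref{jumps},
\beq\label{est1}
C(t)\le2|Q(\psi_t)|+2|d|^2|W_{12}|,\qquad\text{where } Q(\psi_t)=U_{12}\,v^TUv\ \text{ if } ad=bc .
\eeq
The second uses the idea of bounding the concurrence by its average over diffusive quantum trajectories \cite{Viv,Vog}. We have $\rho=\mathbb E|\psi\rangle\langle\psi|$, where the unnormalized vector $\psi$ solves the It\^o equation
\[
{\rm d}\psi=-i\sum h_{\alpha\beta}\sigma_\alpha^\dagger\sigma_\beta\psi\,{\rm d}t+\sum\sigma_\alpha\psi\,{\rm d}\xi_\alpha,\qquad
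{\rm d}\xi_\alpha{\rm d}\xi_\beta^*=\gamma_{\alpha\beta}{\rm d}t,\quad {\rm d}\xi_\alpha{\rm d}\xi_\beta=0 .
\]
The noise adds $b\,{\rm d}\xi_1+c\,{\rm d}\xi_2$ to $a$, $d\,{\rm d}\xi_2$ to $b$, and $d\,{\rm d}\xi_1$ to $c$. These terms cancel in $Q$, and there is no It\^o correction because $Q$ is holomorphic. Hence $\dot Q=-\gb Q-ig(b^2+c^2)$ on every trajectory. For a product initial state $Q(0)=0$, and averaging gives
\beq\label{est2}
C(t)\le2|g|\int_0^te^{-\gb(t-t')}\Big[\|U(t')v\|^2+|d|^2\tr W(t')\Big]dt' .
\eeq
The bracket is the one-excitation population $\mathbb E(|b|^2+|c|^2)$ at time $t'$.

\subsection{Entanglement generation without the environment-induced interactions}

We first determine the value against which enhancement and suppression are measured.

\medskip\noindent\textbf{Result 1.} \emph{Let $J=\Delta=0$, and label the atoms so that $\gamma_1\le\gamma_2$. Every separable initial state satisfies}
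\beq\label{R1}
C(t)\le\max_{t'\le t}C_{10}(t')\le\frac{3\sqrt3}8 .
\eeq
\emph{In particular, $\Co=\sup_tC_{10}(t)$. The supremum of $\Co$ over all positions is $3\sqrt3/8$ near the boundary and $1/2$ in free space.}\medskip

If $\gamma_{12}=0$, Eq.~\eqref{est2} gives $C=0$. Otherwise, changing the sign of $\sigma_2$ if necessary, we may take $\gamma_{12}=-\beta<0$. Then $U=e^{-\gamma t/2}$ has nonnegative entries. Put $p=U_{11}$ and $q=U_{12}$. The equation of motion gives
\beq\label{qdot}
2\dot q=\beta p-\gamma_2q=\beta U_{22}-\gamma_1q,
\eeq
so $U_{22}\le p$. Equation~\eqref{qdot} also shows that $\dot q+q(\gb-\gamma/2)=\beta U/2$ as matrices. Therefore $({\rm d}/{\rm d}t+\gb)(qU)=\beta U^2/2$, which integrates to
\[
\frac\beta2\int_0^te^{-\gb(t-t')}U(2t')\,dt'=q(t)U(t).
\]
We use this identity in both terms of Eq.~\eqref{est2}, exchanging the two integrations in the second. The result is
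\beq\label{half}
\tfrac12C(t)\le q\,v^\dagger Uv+|d|^2f(t),\qquad
\dot f+2\gb f=q\tr(U\tilde\gamma),\quad f(0)=0 .
\eeq

Let $M$ be the maximum of $pq$ on $[0,t]$. On this interval,
\[
q\tr(U\tilde\gamma)=q(\gamma_2p+\gamma_1U_{22}-2\beta q)\le2\gb M-2\beta q^2,
\]
while Eq.~\eqref{qdot} gives
\[
\Big(\frac{\rm d}{{\rm d}t}+2\gb\Big)\Big(M-\frac{q^4}M\Big)
=2\gb M-\frac{2\beta pq^3+(\gamma_1-\gamma_2)q^4}M\ge2\gb M-2\beta q^2 .
\]
Since $f(0)=0<M$, it follows that $f\le M-q^4/M$. Using $|bc|=|ad|$ in Eq.~\eqref{half}, we find
\[
\tfrac12C(t)\le M\|v\|^2+2q^2|ad|+|d|^2\Big(M-\frac{q^4}M\Big)=M-\frac{(M|a|-q^2|d|)^2}M\le M .
\]
This is the first inequality in Eq.~\eqref{R1}.

Now let $\lambda_0<\lambda_1$ be the eigenvalues of $\gamma$. The eigenvector for $\lambda_0$ is $(\cos\theta,\sin\theta)$ with $0<\theta\le\pi/4$. With $z=e^{-(\lambda_1-\lambda_0)t/2}$,
\beq
C_{10}(t)=e^{-\lambda_0t}\sin2\theta\,\big(\cos^2\theta-z\cos2\theta-z^2\sin^2\theta\big)\le2\sin\theta\cos^3\theta .
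\eeq
The right-hand side is approached at suitable times when $\lambda_0/\lambda_1\to0$. Its maximum is $3\sqrt3/8$, at $\theta=\pi/6$, which is the value of Ref.~\cite{Man}. When $\omega y_1$, $\omega y_2$ and $\omega L$ tend to zero, Eq.~\eqref{coef} gives
\beq\label{near}
\gamma_{\alpha\beta}=\tfrac23\Gamma_0\omega^2y_\alpha y_\beta\,[1+o(1)].
\eeq
The choice $y_2=\sqrt3\,y_1$ then gives $\lambda_0/\lambda_1\to0$ and $\theta\to\pi/6$. In free space $\theta=\pi/4$, and $\lambda_0/\lambda_1\to0$ as $L\to0$. This proves Result 1.

\subsection{Entanglement generation at small separations}

With the interactions included, the concurrence can approach one. To describe how closely, define
\beq\label{kappa}
j(X)=\frac{X-\sin X\cos X}{2\sin^2X},\qquad
F(X)=\frac{\sqrt{j(2X-j)}-j\sqrt{-\cos2X}}{\sqrt2\,\sin X},\qquad
\kappa=\min_{\pi/4\le X\le\pi/2}F(X).
\eeq
The endpoint values are $F(\pi/4)=\sqrt{\pi^2-4}/4\approx0.606$ and $F(\pi/2)=(\sqrt3-1)\pi/(4\sqrt2)\approx0.407$. The minimum is $\kappa\approx0.399$, near $X=1.42$.

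\medskip\noindent\textbf{Result 2.} \emph{Consider any sequence of matrices $\Omega$ and $\gamma$, separable initial states, and times along which $C\to1$. Then}
\beq\label{R2a}
1-C\ge[\kappa-o(1)]\,\frac{\sqrt{\gamma_1\gamma_2}}{|J|},
\eeq
\emph{and also $\gb/|J|=O(1-C)$. If in addition $\Delta/J\to0$ and $\gamma_1\le\gamma_2$, then}
\beq\label{R2b}
1-C\ge[1-o(1)]\,\frac{(\pi+2)\gamma_1+(\pi-2)\gamma_2}{8|J|}.
\eeq
\emph{Both bounds are sharp and are asymptotically attained from $|10\rangle$.}\medskip

This result does not use the particular coefficients \eqref{coef} and \eqref{shift}. Combined with them, it gives our main result.

\medskip\noindent\textbf{Result 3.} \emph{As $\omega L\to0$, the infimum of $1-\Cm$ over the allowed positions is, up to a factor $1+o(1)$,}
\beq\label{R3}
\begin{array}{ll}
\text{free space:}&\frac\pi2\,\omega L,\\[3pt]
\text{pair perpendicular to the boundary:}&\kappa_\perp(\omega L)^3\approx1.05\,(\omega L)^3,\\[3pt]
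\text{pair parallel to the boundary:}&\frac\pi6(\omega L)^3\approx0.524\,(\omega L)^3,\\[3pt]
\text{all positions, with $\Delta$ omitted:}\quad&\frac16\sqrt{\pi^2-4}\,(\omega L)^3\approx0.404\,(\omega L)^3,\\[3pt]
\text{all positions:}&\frac23\kappa\,(\omega L)^3\approx0.266\,(\omega L)^3,
\end{array}
\eeq
\emph{where}
\beq\label{kperp}
\kappa_\perp=\min_{\eta>0}\frac{(1+2\eta)\,[(\pi+2)\eta^2+(\pi-2)(1+\eta)^2]}{12\eta}.
\eeq

The derivation has four steps. We show that nearly maximal entanglement can arise only before appreciable decay. We then bound the loss along every unitary evolution that takes a product state to a maximally entangled state. These two facts give Result 2. Finally we optimize the positions.

\subsubsection{Condition for nearly maximal entanglement}

We claim that, for product initial states,
\beq\label{early}
C(t)\to1\quad\Longrightarrow\quad\gb t\to0 .
\eeq
This needs proof because a subradiant state can survive for times much longer than $1/\gb$.

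We use the following observation. \emph{Suppose $\gb T$ stays bounded away from zero and $z$ is a unit vector with $\|U(T)z\|\to1$. Then $U(t')z$ equals $z$ up to a phase and an error $o(1)$, uniformly for $0\le t'\le T$.} To see this, note that the smaller singular value of the contraction $V=U(T/2)$ is at most $\sqrt{\det V}=e^{-\gb T/4}$, which stays away from one. For $t'\le T/2$ we have $\|VU(t')z\|\ge\|U(T)z\|\to1$. All the vectors $U(t')z$, including $z$ itself, therefore approach the leading right singular vector of $V$ up to phases. For $t'\le T$, use $U(t')=U(t'/2)^2$.

Suppose now that Eq.~\eqref{early} fails. On a subsequence, $\gb t\to\tau\in(0,\infty]$, the initial state converges, and $\rho(t)\to|\Psi\rangle\langle\Psi|$ with $\Psi$ maximally entangled. On a further subsequence, each positive term in Eq.~\eqref{jumps} tends to a multiple of $|\Psi\rangle\langle\Psi|$. Note that if $\Psi$ has no $|11\rangle$ component, it is an equal-weight superposition of $|10\rangle$ and $|01\rangle$.

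First let $d\to0$. Then $\Psi$ has this form, so $a\to0$ and $U(t)v\to\Psi$ up to a phase. By the observation, $v\to\Psi$ up to a phase. This contradicts $bc=ad\to0$.

Next let $d$ have a nonzero limit. Then $p_G\to0$, so $\tr W\to1-e^{-2\tau}>0$, and $\rho'$ has a nonzero limit. Again $\Psi$ has no $|11\rangle$ component. This forces $\tau=\infty$ and $W\to\Psi\Psi^\dagger$. Write $\tilde\gamma=2\gb Y$, so that $Y\ge0$ and $\tr Y=1$. By Eq.~\eqref{W}, there is a $T\in[t-1/\gb,t]$ for which $\Psi^\dagger U(T)YU(T)^\dagger\Psi\to1$. Thus $Y=zz^\dagger+o(1)$ for a unit vector $z$ with $U(T)z\to\Psi$ up to a phase. By the observation, $z\to\Psi$ up to a phase, so both diagonal entries of $Y$ tend to $1/2$. Since $\gamma$ and $\tilde\gamma$ differ only by an exchange of diagonal entries, $\gamma=2\gb[zz^\dagger+o(1)]$. But then
\[
1-\|U(T)z\|^2=\int_0^Tz^\dagger U(t')^\dagger\gamma\,U(t')z\,dt'=2\gb T\,[1+o(1)]\to\infty,
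\]
which is impossible. This proves Eq.~\eqref{early}.

We may therefore treat the dissipator as a perturbation. In the interaction picture of $H$, its norm is $O(\gb)$ for every $\Omega$. First-order perturbation theory for the largest eigenvalue of $\rho(t)$, which bounds $C$, gives
\beq\label{loss}
1-C(t)\ge\int_0^t\tr[\gamma K(t')]\,dt'-O(\gb^2t^2),\qquad
K_{\alpha\beta}={\rm Re}\big(\langle\sigma_\alpha^\dagger\sigma_\beta\rangle-\langle\sigma_\alpha^\dagger\rangle\langle\sigma_\beta\rangle\big).
\eeq
The averages are taken in the state $e^{-iHt'}\psi$, and the error is uniform in $\Omega$ and $\psi$. The covariance matrix $K$ is positive semidefinite.

\subsubsection{Loss along a maximally entangling evolution}

Take $J>0$, changing the sign of $\sigma_2$ if necessary. Put $\Lambda=\sqrt{J^2+\Delta^2/4}$, $S=J/\Lambda$, $k=\Delta/(2\Lambda)$ and $x=\Lambda t'$. The unitary evolution leaves $a$, $d$ and $r=\|v\|$ fixed, and it multiplies $v$ by
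\beq\label{U0}
\begin{pmatrix}u&-is\\-is&u^*\end{pmatrix},\qquad u=\cos x-ik\sin x,\quad s=S\sin x .
\eeq
With $X=\Lambda t$, the integral in Eq.~\eqref{loss} equals $\tr(\gamma\Sigma)/J$, where $\Sigma=S\int_0^XK\,dx$.

\medskip\noindent\textbf{Lemma.} \emph{If a product state is maximally entangled at $x=X$, then}
\beq\label{lemma}
2\big(\sqrt{\Sigma_{11}\Sigma_{22}}-|\Sigma_{12}|\big)\ge\kappa,\qquad \Sigma\ge\frac{\kappa^2X}{3\pi^2}\,\mathbf 1 .
\eeq
\emph{If also $k=0$ and $\gamma_1\le\gamma_2$, then $\tr(\gamma\Sigma)\ge[(\pi+2)\gamma_1+(\pi-2)\gamma_2]/8$.}\medskip

To prove the lemma, we first classify these evolutions. Let $b_f,c_f$ be the final amplitudes. The condition $2|b_fc_f-ad|=1$ requires
\[
|b_f|^2=\frac{r^2}2,\qquad c_f=e^{i\chi}b_f,\qquad |a|^2=\frac{1-r^2}2,\qquad d=-\frac{2a^*b_fc_f}{r^2}.
\]
Here $r>0$, since otherwise the state would not evolve. We now count $x$ backward from the final time, so that $b=u^*b_f+isc_f$ and $c=isb_f+uc_f$. Then
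\begin{gather}
\langle\sigma_1\rangle=a^*b+c^*d=2isa^*c_f,\qquad \langle\sigma_2\rangle=a^*c+b^*d=2isa^*b_f,\label{means}\\
Q=b_fc_f\big[r^{-2}-2s^2+2is\,{\rm Re}(ue^{i\chi})\big].
\end{gather}
The initial state is a product exactly when $Q=0$ at $x=X$. With $m=S|\sin X|$, this means
\beq\label{prod}
2r^2m^2=1,\qquad {\rm Re}[u(X)e^{i\chi}]=0 .
\eeq
In particular $m\ge1/\sqrt2$, so $X=n\pi+X'$ with an integer $n\ge0$ and $\pi/4\le X'\le3\pi/4$.

Advancing $x$ by $\pi$ acts as the local unitary $\sigma_\alpha\to-\sigma_\alpha$, which changes neither $K$ nor the concurrence. The state is thus already maximally entangled at $X'$, and $\Sigma(X)\ge(n+1)\Sigma(X')$. Suppose the first inequality in Eq.~\eqref{lemma} holds for $X'$. Then $\det\Sigma(X')\ge\kappa^2/4$. Also $\tr\Sigma(X')\le3\pi/4$, because the mean excitation number is one. Hence $\Sigma(X')\ge\kappa^2/(3\pi)$, and the second inequality follows from $n+1\ge X/\pi$. It remains to prove the first and last statements of the lemma for $\pi/4\le X\le3\pi/4$.

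Let $\nu=\sqrt{1-m^2}$. By Eq.~\eqref{prod}, we can write $e^{i\chi}=\pm ie^{i\varphi}$ with
\beq\label{phi}
\cos X=\nu\cos\varphi,\qquad k\sin X=\nu\sin\varphi,\qquad |\cos X|\le\nu\le1/\sqrt2 .
\eeq
Equation~\eqref{means} gives
\begin{align*}
\tfrac12(K_{11}+K_{22})&=\tfrac12-r^2(1-r^2)s^2,\qquad \tfrac12(K_{11}-K_{22})=\mp r^2s\,{\rm Re}(ue^{i\varphi}),\\
K_{12}&=\mp\tfrac12r^2\big[{\rm Im}(u^2e^{i\varphi})+(2r^2-1)s^2\sin\varphi\big].
\end{align*}
Put $I=\int_0^X\sin^2x\,dx=j\sin^2X$. Equation~\eqref{phi} implies $\int_0^X{\rm Im}(u^2e^{i\varphi})dx=S^2I\sin\varphi$. Integration then yields
\beq
\{\Sigma_{11},\Sigma_{22}\}=\Big\{\frac{A+B}{2\sin X},\frac{A-B}{2\sin X}\Big\},\qquad |\Sigma_{12}|=\frac E{2\sin X},
\eeq
where
\beq\label{ABE}
A=m(X-j)+\frac j{2m},\qquad B=\frac12\sin X\cos\varphi+j\nu\sin^2\varphi,\qquad E=\frac{j|\sin\varphi|}{2m}.
\eeq
For $\nu>0$ we can also write
\beq\label{Bnu}
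B=j\nu+\frac\alpha\nu,\qquad \alpha=\frac X2-j=\frac{\cos X\,(\sin X-X\cos X)}{2\sin^2X}.
\eeq
We must show that $\sqrt{A^2-B^2}-E\ge\kappa\sin X$.

\emph{Case $\pi/4\le X<\pi/2$.} Here $\alpha>0$ and $\nu>0$. Since $\partial A/\partial m\ge X-2j>0$, we have $A\ge X/\sqrt2$. Since $\sin^2\varphi=1-\cos^2X/\nu^2\le-\cos2X$, we have $E\le j\sqrt{-\cos2X}/\sqrt2$. The function $B(\nu)$ is positive and convex, so its maximum is at an endpoint. The endpoint values satisfy
\[
B(1/\sqrt2)-B(\cos X)=\frac{1/\sqrt2-\cos X}{2\sin^2X}\Big[X-\sin X\cos X-\sqrt2\,(\sin X-X\cos X)\Big].
\]
The bracket vanishes at $X=0$ and equals $\pi/2-\sqrt2>0$ at $X=\pi/2$. Its derivative, $\sin X(2\sin X-\sqrt2X)$, changes sign once in between, from positive to negative. The bracket is therefore positive, and $B\le B(1/\sqrt2)=(X-j)/\sqrt2$. The three bounds together give $\sqrt{A^2-B^2}-E\ge F(X)\sin X$. Note that $j\le X/2$ on $[\pi/4,\pi/2]$, so $F$ is positive there and $\kappa>0$.

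\emph{Case $\pi/2\le X\le3\pi/4$.} Put $\xi=X-\pi/2$ and $e_0=\pi/(4\sqrt2)$. We again need three bounds.

(i) Since $4m^2\nu^2\le1$, we have $1-|\sin\varphi|\ge\frac12\cos^2\varphi\ge2m^2\cos^2X$. Hence
\beq\label{AE}
A-E\ge m(X-I)=m\int_0^X\cos^2x\,dx\ge\frac{\pi m}4=\frac{e_0}r .
\eeq

(ii) We have $|B|\le e_0$. Indeed, $e_0>1/2$, and Eq.~\eqref{ABE} gives $B\ge-1/2$ always and $B\le1/2$ if $\nu=0$. If $\nu>0$, then $B(\nu)$ is increasing because $\alpha\le0$, so $B\le(X-j)/\sqrt2$. Finally $j\ge(X+\tan\xi)/2\ge(X+\xi)/2$, so $X-j\le\pi/4$.

(iii) Using $2S^2I\le\pi/2+2\xi$ and $r^2(1-r^2)\le\min\{1-r^2,1/4\}$, we obtain
\[
A=m\big[X-2r^2(1-r^2)S^2I\big]\ge\tfrac\pi2mr^2=2e_0r .
\]

The quantity $A-\sqrt{A^2-B^2}$ decreases with $A$ and increases with $|B|$. Write $1/r=2\sin\vartheta$, with $\pi/6\le\vartheta\le\pi/4$. Then
\[
\sqrt{A^2-B^2}-E\ge e_0\Big(\frac1r-2r+\sqrt{4r^2-1}\Big)=e_0\Big(2\sin\vartheta-\tan\frac\vartheta2\Big).
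\]
The last expression increases with $\vartheta$ on this interval. It is therefore at least $(\sqrt3-1)e_0=F(\pi/2)\ge\kappa$. This proves Eq.~\eqref{lemma}.

Finally, let $k=0$. Then $m=\sin X$ and $\nu\sin\varphi=0$, so $|B|\le\frac12\sin X$. Moreover, $A-E\ge\frac\pi4\sin X$. For $X\ge\pi/2$ this is Eq.~\eqref{AE}. For $X<\pi/2$ it follows from $E=0$, $A\ge X/\sqrt2$ and the fact that $X/\sin X$ increases. Since $2|\gamma_{12}|\le\gamma_1+\gamma_2$, we obtain $\tr(\gamma\Sigma)\ge\frac\pi8(\gamma_1+\gamma_2)-\frac14(\gamma_2-\gamma_1)$. This completes the proof of the lemma.

\subsubsection{The bound and its saturation}

Take a sequence as in Result 2. By convexity we may assume that the initial states are pure products. By Eq.~\eqref{early}, $\rho(t)$ differs from the unitarily evolved state by $o(1)$. The concurrence of that state therefore also tends to one, and in particular $J\ne0$ eventually.

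Every subsequence has a further subsequence on which $\psi$, $S$, $k$ and $X$ modulo $\pi$ converge. The limiting $\psi$, $S$ and $k$ give a maximally entangled state at values $X_*=X+o(1)\ge\pi/4$. Let $\Sigma_*$ be the corresponding matrices, to which the lemma applies. Since $K$ is continuous in the data and periodic in $x$, we have $\Sigma-\Sigma_*=o(X)$, even if $X\to\infty$. As $t=SX/|J|$, Eq.~\eqref{loss} becomes
\[
1-C\ge\frac{\tr(\gamma\Sigma_*)-o(\gb X)}{|J|}=[1-o(1)]\frac{\tr(\gamma\Sigma_*)}{|J|}.
\]
The last step uses the second inequality in Eq.~\eqref{lemma}, which also gives $\gb/|J|=O(1-C)$. Because $\gamma_{12}^2\le\gamma_1\gamma_2$,
\[
\tr(\gamma\Sigma_*)\ge2\sqrt{\gamma_1\gamma_2}\,\big(\sqrt{\Sigma_{*11}\Sigma_{*22}}-|\Sigma_{*12}|\big)\ge\kappa\sqrt{\gamma_1\gamma_2}.
\]
This proves Eq.~\eqref{R2a}. If $\Delta/J\to0$, the limiting $k$ vanishes, and the last part of the lemma gives Eq.~\eqref{R2b}.

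To saturate the bounds, start from $|10\rangle$ with $|\Delta|\le2|J|$. Choose $X=\Lambda t\in[\pi/4,\pi/2]$ such that $-\cos2X=\Delta^2/(4J^2)$. At this time the unitary evolution \eqref{U0} gives $|b|=|c|$. The exact concurrence is $\|Uv\|^2-(|b|-|c|)^2$, and its second term is $O(\gb^2t^2)$. Integrating the loss rate $v^\dagger\gamma v$ along Eq.~\eqref{U0} gives
\beq\label{sat}
1-C=\frac{(2X-j)\gamma_1+j\gamma_2+j\gamma_{12}\Delta/J}{2\sqrt2\,|J|\sin X}+O\Big(\frac{\gb^2}{J^2}\Big).
\eeq
For $\Delta/J\to0$ we have $X\to\pi/4$, and Eq.~\eqref{sat} saturates Eq.~\eqref{R2b}. For general $X$, the leading term equals $F(X)\sqrt{\gamma_1\gamma_2}/|J|$ when
\beq\label{cond}
\frac{\gamma_2}{\gamma_1}=\frac{2X-j}j,\qquad \gamma_{12}=\sqrt{\gamma_1\gamma_2},\qquad \frac\Delta{2J}=-\sqrt{-\cos2X}.
\eeq
Minimizing over $X$ completes the proof of Result 2.

The same protocol gives a criterion for enhancement that involves no limit. At the chosen time, $\gb t\le\pi\gb/(2\sqrt2|J|)$. Also $\|Uv\|^2\ge e^{-2\gb t}$, and $Uv$ is within $\gb t$ of its unitary counterpart. Thus $C\ge e^{-2\gb t}-2\gb^2t^2$, which exceeds $3\sqrt3/8$ for $\gb t\le1/6$. By Result 1,
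\beq
|\Delta|\le2|J|\ \text{ and }\ \gb\le0.15\,|J|\quad\Longrightarrow\quad \Cm>\Co .
\eeq

\subsubsection{Optimal positions}

In this step we use units with $\omega=\Gamma_0=1$. The derivative of $\cos\ell/\ell$ with respect to $\ell^2$ has modulus at most $\sqrt{1+\ell^2}/(2\ell^3)$, which decreases with $\ell$. Equation~\eqref{coef} therefore gives
\beq\label{Jbound}
|J|\le\min\Big\{\frac1L,\ \frac{y_1y_2\sqrt{1+L^2}}{L^3}\Big\}.
\eeq
If both heights are at most $\sqrt L$, we combine the second bound with Eq.~\eqref{near}. Otherwise both heights exceed $\sqrt L-L$, so both decay rates are at least of order $L$, and $\sqrt{\gamma_1\gamma_2}/|J|$ is at least of order $L^2$. In either case,
\beq\label{geom}
\frac{\sqrt{\gamma_1\gamma_2}}{|J|}\ge\frac23L^3[1-o(1)]
\eeq
uniformly in the positions. Equality holds asymptotically for $y_1,y_2\ll L$, where $J\simeq-y_1y_2/L^3$. In each case below we exhibit positions with $C\to1$, so Result 2 applies to nearly optimal sequences.

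\emph{All positions.} Equations~\eqref{R2a} and \eqref{geom} give the lower bound $\frac23\kappa L^3$. To attain it, we must satisfy all three conditions \eqref{cond} using only the two heights. Fix $X\in(\pi/4,\pi/2)$, put $R=\sqrt{(2X-j)/j}>1$, and choose
\beq\label{pos}
y_2=Ry_1,\qquad y_1^2=\frac{\ln R}{2\pi R\sqrt{-\cos2X}}\,L^3 .
\eeq
These heights are much smaller than $L$, so they are allowed and they saturate Eq.~\eqref{geom}. By Eq.~\eqref{near}, the first two conditions hold asymptotically. By Eq.~\eqref{log}, $\Delta\to(\ln R)/\pi$, while $J\to-(\ln R)/(2\pi\sqrt{-\cos2X})$. The third condition therefore holds as well, including its sign. Equation~\eqref{sat} gives $1-C\simeq\frac23F(X)L^3$, and we take the infimum over $X$.

\emph{Vanishing detuning.} If $\Delta=0$, Eq.~\eqref{R2b} applies and is attained. The minimum of $[(\pi+2)\gamma_1+(\pi-2)\gamma_2]/(8\sqrt{\gamma_1\gamma_2})$ is $\sqrt{\pi^2-4}/4$. It is reached for $y_2^2/y_1^2=(\pi+2)/(\pi-2)$ with $y_1,y_2\ll L$. For a parallel pair, $\gamma_1=\gamma_2$ and the same ratio equals $\pi/4$. Multiplying by Eq.~\eqref{geom} gives the fourth and third lines of Eq.~\eqref{R3}. In free space, $\gamma_1=\gamma_2=1$ and $|J|\simeq1/(2L)$, which gives the first line.

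\emph{Perpendicular pair.} Put $y_1=\eta L$ and $y_2=(1+\eta)L$. For $\eta$ in a compact subset of $(0,\infty)$, we have $|J|\simeq\eta/[(1+2\eta)L]$, and $\Delta$ is bounded by Eq.~\eqref{log}. Thus $\Delta/J\to0$. Equations~\eqref{near}, \eqref{R2b} and \eqref{sat} then show that the optimal deficit is asymptotically $L^3$ times the function in Eq.~\eqref{kperp}. It remains to check that nearly optimal values of $\eta$ stay in a compact set. For such values, Result 2 gives $\gamma_2/|J|=O(L^3)$. The first bound in Eq.~\eqref{Jbound} then gives $\gamma_2=O(L^2)$, so $\eta$ is bounded above. Since $y_2\ge L$, the rate $\gamma_2$ is at least of order $L^2$, so $|J|$ is at least of order $1/L$. The second bound in Eq.~\eqref{Jbound} then keeps $\eta$ away from zero. This completes the proof of Result 3.

Restoring $\omega$, the optimal heights \eqref{pos} are $\omega y_1\approx0.23(\omega L)^{3/2}$ and $y_2\approx1.8\,y_1$, with the nearer atom excited. The pair is almost parallel to the boundary. Its slight tilt puts the excitation on the more slowly decaying atom. The tilt also produces a detuning that steers the state toward the subradiant superposition, as the negative last term in the numerator of Eq.~\eqref{sat} shows.

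\subsection{Entanglement generation at large separations}

For a parallel pair, Eq.~\eqref{C10} takes the familiar form $C_{10}=e^{-\gb t}(\sinh^2\gamma_{12}t+\sin^22Jt)^{1/2}$ \cite{Tanas}. By Result 1, $\Cm\ge\Co$ at every separation. Suppression therefore requires unequal heights. We consider the configuration of Ref.~\cite{CYH}, $y_1=y$ and $y_2=y+L$.

As $L\to\infty$ at fixed $y$, we have $\gamma_2\to\Gamma_0$ and $\Delta\to\delta(y)$. With these limiting rates, define
\beq\label{N}
N(\Delta)=\max_{t\ge0}\ e^{-\min(\gamma_1,\gamma_2)t/2}\,\Big|\int_0^te^{-\gamma_1t'/2-\gamma_2(t-t')/2-i\Delta t'}dt'\Big|,\qquad
\Theta(y)=\frac{N(\delta(y))}{N(0)} .
\eeq
The triangle inequality gives $0<\Theta\le1$, with $\Theta=1$ only if $\delta(y)=0$.

\medskip\noindent\textbf{Result 4.} \emph{For fixed $y>0$ and $L\to\infty$,}
\beq\label{R4}
\Cm=\frac{2\Gamma_0N(0)|\sin\omega y|}{\omega L}\,\Theta(y)+o(L^{-1}),\qquad
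\Co=\frac{2\Gamma_0N(0)|\sin\omega y|}{\omega L}\,|\cos\omega(L+y)|+o(L^{-1}).
\eeq
\emph{Thus, at leading order and for $\sin\omega y\neq0$, the interactions enhance the optimal concurrence when $|\cos\omega(L+y)|<\Theta(y)$ and suppress it when $|\cos\omega(L+y)|>\Theta(y)$.}\medskip

Equation~\eqref{coef} gives $g=i\Gamma_0\sin(\omega y)\,e^{i\omega(L+y)}/(\omega L)+O(L^{-2})$. Omitting the interactions replaces $g$ by $i\,{\rm Im}\,g$ and $\Delta$ by zero. It is therefore enough to show that
\beq\label{weak}
\Cm=2|g|\,[N(\Delta)+o(1)]
\eeq
whenever $g\to0$, while $\Delta$ converges and $\gamma_1,\gamma_2$ have positive limits.

On bounded time intervals, $|U_{\alpha\alpha}|\to e^{-\gamma_\alpha t/2}$, and $|U_{12}/g|$ tends to the modulus of the integral in Eq.~\eqref{N}. Exciting only the more slowly decaying atom thus gives the lower bound in Eq.~\eqref{weak}.

For the upper bound, take product states and times for which $C/|g|$ stays away from zero. The smaller eigenvalue $\lambda_0\le\gb$ of $\gamma$ has a positive limit. We have $\|U\|^2\le e^{-\lambda_0t}$ and $\tr W\le2e^{-\lambda_0t}$, so Eq.~\eqref{est2} gives $C\le4|g|te^{-\lambda_0t}$. On a subsequence, therefore, $t$ converges to a positive finite value and the initial state converges.

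The limit of $\rho(t)$ is a product of two independently damped states. An atom in a pure state with excitation probability $n_\alpha$ evolves to a state with determinant $n_\alpha^2e^{-\gamma_\alpha t}(1-e^{-\gamma_\alpha t})$. If both limiting $n_\alpha$ were positive, the partial transpose of the limit would be positive definite, and so eventually would that of $\rho(t)$. A two-qubit state with positive partial transpose is separable \cite{Horodecki}, which contradicts $C>0$. Hence $|d|^2=n_1n_2\to0$. Since $W_{12}=O(|g|)$, Eq.~\eqref{est1} gives $C\le2|U_{12}|\,\|U\|+o(|g|)$. This proves Eq.~\eqref{weak} and Result 4.

At leading order, suppression occupies a fraction $(2/\pi)\arccos\Theta(y)$ of the large separations. As $y\to0$, we have $\gamma_1\to0$ and $\delta\to\infty$. Then $N(0)\to2/\Gamma_0$ and $N(\delta)\simeq2/\delta$, the latter being reached near $t=\pi/\delta$. By Eq.~\eqref{log},
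\beq\label{Theta}
\Theta(y)\simeq\frac{\pi}{\ln[1/(\omega y)]} .
\eeq
The ratio $\Cm/\Co$ can thus be arbitrarily small. Near the zeros of $\cos\omega(L+y)$ it can also be arbitrarily large.

\subsection{Entanglement degradation for arbitrary initial states}

We finally consider late times. Put $\epsilon=(h_{11}-h_{22})/2$ and $\zeta=\sqrt{\epsilon^2+g^2}$, so that the eigenvalues of $h$ are $-i\gb/2\pm\zeta$.

\medskip\noindent\textbf{Result 5.} \emph{For any positions and any initial state, $C(t)=O(t^2e^{-\lambda t})$ as $t\to\infty$, where $\lambda=\gb-2|{\rm Im}\,\zeta|$. If $g\ne0$, the state $|10\rangle$ attains this exponent. Moreover,}
\beq\label{R5}
\lambda\ge\lambda_0=\gb-\sqrt{\gamma_{12}^2+(\gamma_1-\gamma_2)^2/4},
\eeq
\emph{where $\lambda_0$ is the value without the interactions. Equality holds if and only if $J(\gamma_1-\gamma_2)=\Delta\gamma_{12}$.}\medskip

We have $\|U\|^2=O[(1+t)^2e^{-\lambda t}]$ and $\lambda\le\gb$. The same bound then holds for $Q(\psi_t)$ and $W$, so Eq.~\eqref{est1} and convexity give the first statement. For the second, Eq.~\eqref{C10} reads
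\beq
C_{10}(t)=2|g|e^{-\gb t}\,\Big|\frac{\sin\zeta t}\zeta\Big|\,\Big|\cos\zeta t-i\epsilon\frac{\sin\zeta t}\zeta\Big| .
\eeq
Since $g\ne0$ implies $\epsilon\ne\pm\zeta$, the dominant exponential does not cancel. For real $\zeta$, the factor multiplying $e^{-\gb t}$ is nonzero and periodic, or of polynomial growth if $\zeta=0$. In all cases $\limsup_{t\to\infty}t^{-1}\ln C_{10}=-\lambda$.

Equation~\eqref{R5} is an instance of Bendixson's eigenvalue bound \cite{Bendixson}, and it can be checked directly. Define the plane vectors $\mathbf m=(\Delta/2,J)$ and $\mathbf n=((\gamma_1-\gamma_2)/4,\gamma_{12}/2)$. Then $\zeta^2=(\mathbf m-i\mathbf n)^2$, and
\[
2({\rm Im}\,\zeta)^2=\sqrt{(\mathbf m^2+\mathbf n^2)^2-4(\mathbf m\times\mathbf n)^2}-\mathbf m^2+\mathbf n^2\le2\mathbf n^2 .
\]
Equality holds exactly when $\mathbf m\times\mathbf n=0$, which is the stated condition.

This result clarifies the longer lifetimes reported in Ref.~\cite{CYH} for $|10\rangle$ and for the antisymmetric state. If $\gamma_{12}\ne0$ and $\gamma_1\ne\gamma_2$, both states overlap the slow eigenvector of $\gamma$, whose two components are nonzero. Without the interactions, their concurrence therefore decays as a positive multiple of $e^{-\lambda_0t}$. The interactions can delay the time at which the concurrence falls below a given threshold. However, unless $J(\gamma_1-\gamma_2)=\Delta\gamma_{12}$, the ratio of the concurrence with the interactions to that without them eventually tends to zero exponentially.

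\section{Discussion}

All our statements concern the GKLS equation \eqref{master}, so the weak-coupling limit is taken before any limit in the distances. At fixed coupling, corrections to that equation will eventually exceed a deficit of order $(\omega L)^3$. Finite atomic size and imperfect reflection also restrict how small the distances can be. The optimal configuration \eqref{pos} does not rely on a divergent $J$ or $\Delta$, however. Both stay of order $\Gamma_0$, and the gain comes from decay rates of order $\Gamma_0(\omega L)^3$.

Results 1, 2 and 5, and the form of Result 4, do not depend on the short-distance expression for the atom-boundary shift. The full expression \eqref{shift} is needed for the constant $\kappa_\perp$, for the attainability of $2\kappa/3$, and for Eq.~\eqref{Theta}. The bounds \eqref{R1}, \eqref{R2a}, \eqref{R2b} and \eqref{R5} apply to any zero-temperature reservoir described by Eq.~\eqref{master} with real symmetric $\Omega$ and $\gamma$.

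We have not determined $\Cm$ exactly at intermediate separations when the interactions are present. Exciting a single atom is optimal without the interactions, and it attains each of the asymptotic optima found here. Whether it is optimal for all parameters remains open.

\section{Conclusion}

We have obtained sharp limits on the entanglement generated between two atoms near a reflecting boundary, valid for all separable initial states. Without the environment-induced interactions, the concurrence cannot exceed $3\sqrt3/8$. With them, the smallest possible deficit at small separation is asymptotically $\frac23\kappa(\omega L)^3$, compared with $\frac\pi2\omega L$ in free space. The atom-boundary interaction is needed to reach this optimum, since omitting it raises the coefficient from about $0.266$ to about $0.404$.

For a distant pair perpendicular to the boundary, the same interaction is harmful. There, comparing $|\cos\omega(L+y)|$ with $\Theta(y)$ decides whether the two interactions together enhance or suppress the optimal concurrence. At late times, they can only leave the slowest decay rate of entanglement unchanged or increase it.

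\end{document}
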